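\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks[1]

\title[Relativistic Damped Euler Equations]{Global Smooth Solutions of the Relativistic Damped Euler Equations at Arbitrary Lorentz Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the special relativistic Euler equations in $3$-D with Reintjes' damping term have global smooth solutions for non-vacuum data of arbitrary amplitude and arbitrary Lorentz factor $\Gamma$, once the damping coefficient exceeds a multiple of $\Gamma$. We then show that smooth solutions can break down if the coefficient is below a smaller multiple of $\Gamma$, so that the linear dependence on $\Gamma$ is optimal.
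\end{abstract}

\maketitle

\section{Introduction}

A Newtonian gas which is slowed down by a medium at rest obeys
\begin{equation}\label{classical}
\rho_t+\dv(\rho v)=0,\qquad \rho(v_t+v\cdot\nabla v)+\nabla p=-a\rho v,
\end{equation}
with a constant $a>0$. Reintjes \cite{Reintjes} proposed a relativistic counterpart of \eqref{classical}, computed its formal Newtonian limit and symmetrized it, which gives smooth solutions for a short time. The flows he had in mind, such as neutrinos crossing stellar matter, move at nearly the speed of light. The aim of this paper is to determine how strong the damping must be for such flows to stay smooth for all time. For data of a fixed shape and Lorentz factor of order $\Gamma$, we show that $a\geq C\Gamma$ always suffices and that $a\leq\Gamma/C$ in general does not.

For \eqref{classical}, small perturbations of a state of rest are globally smooth \cite{WangYang,STW}, and \cite{HN,Yong} give a general theory of this kind for dissipative hyperbolic systems. Data with large $L^2$-norm and small third derivatives are treated in \cite{CHTZZ}. The results closest to ours are those for large data and strong damping, due to Peng \cite{Peng} for the isothermal equations, with extensions to exterior potentials \cite{CTZ} and to the Euler--Poisson system \cite{PSX,ChoiJung}. These all concern Newtonian isothermal gases. For the undamped relativistic equations, breakdown for large data is proved in \cite{GTZ,PanSmoller}. We know of no earlier global existence result for the model of \cite{Reintjes}.

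The relativistic problem has a difficulty of its own. In \eqref{classical}, a uniform velocity decays exponentially and can be removed by a change of frame. The relativistic damping instead reduces the Lorentz factor only linearly in time. Different parts of the fluid therefore stop at times which differ by an amount of order $\Gamma/a$. Meanwhile the proper density grows by a factor $\Gamma$, and the relevant length scale shrinks from $\Gamma/a$ to $1/a$. All estimates have to be uniform through this process.

In Section \ref{Sec:results} we state the equations and the results, and in Section \ref{Sec:symm} we derive two symmetric forms of the equations. Section \ref{Sec:ultra}, the core of the paper, controls the flow until it has slowed down to a fixed Lorentz factor. There we combine lossy top-order energy estimates with sharp low-order transport estimates, a scheme we borrow from the stability theory of big bang singularities \cite{FRS}. Section \ref{Sec:diff} completes the proof of global existence. It uses the cross term of Shizuta and Kawashima \cite{SK} and the defect in Darcy's law as an unknown, as in \cite{CBD,PSX}. The density is bounded through a parabolic maximum principle, an idea also used in \cite{CTZ,PSX}. In Section \ref{Sec:weak} we prove breakdown for weak damping.

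\section{The Relativistic Damped Euler Equations}\label{Sec:results}

We set the speed of light to one and write the four-velocity as $(\gamma,u)$, where $u\in\R^3$ and $\gamma=\sqrt{1+|u|^2}$. We put
\[
v=u/\gamma,\qquad q=|u|,\qquad \beta=|v|,\qquad D_t=\partial_t+v\cdot\nabla .
\]
The equations of \cite{Reintjes} are
\begin{equation}\label{model}
\partial_\mu\big((\epsilon+p)u^\mu u^\nu+p\,\eta^{\mu\nu}\big)=K^\nu,\qquad K=-a\gamma\epsilon\,(|v|^2,v),
\end{equation}
where $\epsilon>0$ is the mass-energy density and $\eta$ is the Minkowski metric. We assume that $p=p(\epsilon)$ is smooth on an interval $(0,\epsilon_{\max})$, with $p(0+)=0$ and $0<p'<1$. Define the particle density $n\in(0,n_{\max})$ by $dn/n=d\epsilon/(\epsilon+p)$, and let
\[
\phi=\log n,\qquad \rho=n\gamma,\qquad \sigma=\sqrt{p'},\qquad \kappa=\frac{\epsilon}{\epsilon+p}\in(\tfrac12,1).
\]
Thus $\rho$ is the particle density in the frame of the medium. We require that, for every $n_1<n_{\max}$ and $k\geq1$,
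\begin{equation}\label{H}
\sup_{n\leq n_1}\sigma<1,\qquad \sup_{n\leq n_1}\frac{|\partial_\phi^k\sigma^2|+|\partial_\phi^k\kappa|}{\sigma^2}<\infty .
\end{equation}
This holds for the laws $p=A\epsilon^\nu$, $\nu>1$, of \cite{Reintjes} in their causal range, since then $\partial_\phi\sigma^2=(\nu-1)\sigma^2(1+\sigma^2/\nu)$ and $\kappa=(1+\sigma^2/\nu)^{-1}$. It also holds for $p=A\epsilon$ with $0<A<1$, which includes radiation.

The force is orthogonal to the four-velocity, so contracting \eqref{model} with the latter gives $\partial_\mu(nu^\mu)=0$. With $h=(\epsilon+p)/n$, the spatial components of \eqref{model} become $\rho D_t(hu)+\nabla p=-a\epsilon u$. Since $d\log h=dp/(\epsilon+p)=\sigma^2d\phi$, we find that \eqref{model} is equivalent to
\begin{align}
D_t\rho+\rho\dv v&=0,\label{mass}\\
D_tu+\sigma^2u\,D_t\phi+\sigma^2\gamma^{-1}\nabla\phi&=-a\kappa v.\label{mom}
\end{align}
We denote by $C_b^\infty$ the smooth functions on $\R^3$ which are bounded together with each of their derivatives.

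\begin{Thm}\label{Thm:global}
Let $I,J\subset(0,n_{\max})$ be compact intervals, with $I$ in the interior of $J$. There exist $N\in\mathbb N$ and $\delta,C>0$, depending only on $I$, $J$ and the pressure law, with the following property. Let $a>0$, and let $(\rho_0,u_0)\in C_b^\infty$ satisfy $\rho_0\in I$ and
\begin{equation}\label{data}
\gamma_0|\nabla^k\rho_0|+|\nabla^ku_0|\leq\delta\,a^k\gamma_0^{1-k},\qquad 1\leq k\leq N,
\end{equation}
at every point. Then \eqref{model} has a unique smooth solution on $[0,\infty)\times\R^3$ with these data. It satisfies $\rho\in J$ and $\gamma|\nabla\rho|+|\nabla u|\leq Ca$ everywhere, and
\[
|u|+a^{-1}\big(|\nabla\rho|+|\nabla u|\big)\leq C(at)^{-1/2}\qquad\text{for }t\geq Ca^{-1}\sup\gamma_0 .
\]
\end{Thm}

The constants do not depend on the size of $u_0$, and the data need neither symmetry nor a limit at infinity. The case $k=1$ of \eqref{data} can be understood from dust. For $p=0$, the quantity $u+ax$ is constant along flow lines, so the particle starting at $x$ comes to rest at $x+u_0(x)/a$.

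Now fix a \emph{profile} $(\rho_0,w)\in C_b^\infty$, with $\rho_0$ taking values in a compact subset of $(0,n_{\max})$, and consider the data
\begin{equation}\label{family}
(\rho,u)|_{t=0}=(\rho_0,\Gamma w),\qquad \Gamma\geq1 .
\end{equation}

\begin{Thm}\label{Thm:break}
Assume that one of the following holds.
\begin{itemize}
\item[(i)] For some constant $\rho_*$, the profile equals $(\rho_*,2e_1)$ for $x_1\leq0$ and $(\rho_*,e_1)$ for $x_1\geq1$.
\item[(ii)] The profile is constant with $w=0$ outside some ball, and constant with $w\neq0$ on some ball.
\end{itemize}
Then there are $c_0,\Gamma_0>0$ such that, for $\Gamma\geq\Gamma_0$ and $0<a\leq c_0\Gamma$, the problem \eqref{model}, \eqref{family} has no $C^1$ solution on $[0,\infty)\times\R^3$.
\end{Thm}

Let $a_*(\Gamma)$ be the infimum of all $a_0>0$ such that \eqref{model}, \eqref{family} has a global smooth solution for every $a\geq a_0$.

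\begin{Cor}
For every profile there is a constant $C_0$ with $a_*(\Gamma)\leq C_0\Gamma$ for all $\Gamma\geq1$. For the profiles of Theorem \ref{Thm:break},
\[
c_0\Gamma\leq a_*(\Gamma)\leq C_0\Gamma\qquad\text{for all }\Gamma\geq\Gamma_0 .
\]
\end{Cor}

\begin{proof}
Let $B\geq1$ bound $w$ and the derivatives of the profile of orders $1$ to $N$. Then $\gamma_0\leq2B\Gamma$, so $\gamma_0^{k-1}(\gamma_0|\nabla^k\rho_0|+|\nabla^ku_0|)\leq2B(2B\Gamma)^k$. Hence \eqref{data} holds if $a\geq2B\Gamma\max(1,2B/\delta)$. The lower bound is Theorem \ref{Thm:break}.
\end{proof}

\section{Their Symmetrization and Local Existence}\label{Sec:symm}

Let $Q=\mathrm{id}-v\otimes v$, so that $dv=\gamma^{-1}Q\,du$. We multiply \eqref{mass} by $\sigma^2/\rho$ and \eqref{mom} by $Q$, and obtain
\begin{equation}\label{sym4}
\begin{aligned}
\sigma^2D_t\phi+\sigma^2\gamma^{-1}v\cdot D_tu+\sigma^2\gamma^{-1}Q:\nabla u&=0,\\
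\sigma^2\gamma^{-1}v\,D_t\phi+Q\,D_tu+\sigma^2\gamma^{-1}Q\nabla\phi&=-a\kappa\gamma^{-2}v .
\end{aligned}
\end{equation}
The left side has the form $(SD_t+M^j\partial_j)(\phi,u)$ with symmetric matrices $S$ and $M^j$. Put $S_0=\operatorname{diag}(\sigma^2,Q)$. Since $\gamma^{-2}\leq Q\leq1$, we have $S\geq(1-\sigma)S_0$ and $\pm\xi_jM^j\leq\sigma\gamma^{-1}S_0$ for $|\xi|=1$. So \eqref{sym4} is symmetric hyperbolic, and its characteristic speeds $c$ in the direction $\xi$ obey
\begin{equation}\label{speeds}
|c-v\cdot\xi|\leq\frac{\sigma}{(1-\sigma)\gamma}.
\end{equation}
These are the speeds of the undamped equations. In particular $|c|<1$, and in the direction of the flow the extreme speeds are $c_\pm=(\beta\pm\sigma)/(1\pm\beta\sigma)$.

We use the standard local theory \cite{Kato,Majda} in the following form. Data in $C_b^\infty$, with $(n_0,u_0)$ in a compact subset of $(0,n_{\max})\times\R^3$, have a unique smooth solution on a maximal interval $[0,T_*)$. It has the same two properties uniformly on each $[0,T]$, $T<T_*$. If $T_*<\infty$, then either $(n,u)$ leaves every such compact set or its gradient is unbounded. No decay of the data is needed, since the energy estimates can be carried out in light cones.

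For large $\gamma$ we need other unknowns. Write $u=q\omega$ with $|\omega|=1$ and $q=\sinh\theta$, and let $\Pi=\mathrm{id}-\omega\otimes\omega$. Then $\dv v=\gamma^{-2}\omega\cdot\nabla\theta+\beta\,\Pi:\nabla\omega$. Splitting \eqref{mom} along and across $\omega$ gives a symmetric system for $U=(\phi,\theta,\omega)\in\R^5$,
\begin{equation}\label{sym5}
\begin{aligned}
\sigma^2D_t\phi+\sigma^2\beta D_t\theta+\sigma^2\gamma^{-2}\omega\cdot\nabla\theta+\sigma^2\beta\,\Pi:\nabla\omega&=0,\\
\sigma^2\beta D_t\phi+D_t\theta+\sigma^2\gamma^{-2}\omega\cdot\nabla\phi&=-a\kappa\beta/\gamma,\\
q^2D_t\omega+\sigma^2\beta\,\Pi\nabla\phi&=0 .
\end{aligned}
\end{equation}
With $\Lambda=1-\sigma^2\beta^2$, its solved form is
\begin{equation}\label{solved}
\begin{aligned}
\Lambda D_t\phi&=a\kappa\beta^2/\gamma-\dv v+\sigma^2\beta\gamma^{-2}\omega\cdot\nabla\phi,\\
\Lambda D_t\theta&=-a\kappa\beta/\gamma+\sigma^2\beta\dv v-\sigma^2\gamma^{-2}\omega\cdot\nabla\phi,\\
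D_t\omega&=-\sigma^2(q\gamma)^{-1}\Pi\nabla\phi .
\end{aligned}
\end{equation}
In particular, a solution which is independent of $x$ has constant $\rho$ and $\omega$, and
\begin{equation}\label{hom}
dq/dt=-a\kappa\beta/\Lambda .
\end{equation}
We call such solutions \emph{homogeneous}. They exist for all $t\geq0$ if $\rho<n_{\max}$.

\section{Their Ultra-Relativistic Phase}\label{Sec:ultra}

In this section and the next we prove Theorem \ref{Thm:global}. Rescaling $(t,x)$ by $a$, we may assume $a=1$. We choose, in this order, the integer $N$, a large number $\gamma_*$, a large number $R$ and the small number $\delta$. In this section, constants $C$ depend only on $I$, $J$ and the pressure law, and constants $C_N$ may also depend on $N$. We put
\[
\zeta=\delta^{1/2},\qquad z=\gamma|\nabla\rho|+|\nabla u| .
\]
Where $\gamma\geq2$ and $\rho\in J$, the quantity $z$ is comparable to $\gamma|\nabla U|$.

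For $P=(t,x)$ with $0\leq t<T_*$, consider the wide backward cone
\[
\cC(P)=\{(t',x'):0\leq t'\leq t,\ |x'-x|\leq10(t-t')\},
\]
and define, with closed balls $B$,
\[
\Omega=\{P:\gamma\geq\gamma_*\text{ on }\cC(P)\},\qquad
\Omega^+=\bigcup_{P=(t,x)\in\Omega}\{t\}\times B(x,\gamma(P)).
\]
Clearly $P\in\Omega$ implies $\cC(P)\subset\Omega$. A subscript $T$ denotes the part of these sets with $t\leq T$. For $P=(t,x)\in\Omega$, write $G=\gamma(P)$ and $\sigma_P=\sigma(n(P))$. We give the three unknowns $(U_1,U_2,U_3)=(\phi,\theta,\omega)$ the weights
\[
\lambda_1=\sigma_P/G\ \leq\ \lambda_2=1/G\ \leq\ \lambda_3=1,
\]
and define the top-order norm
\[
Y(P)=G^{N-3/2}\,\big\|(\lambda_i\nabla^NU_i)_{i=1,2,3}(t)\big\|_{L^2(B(x,G))}.
\]

\begin{Prop}\label{Prop:ultra}
There are $N\geq30$ and $\gamma_*$ such that the following holds for small $\delta$. On $\Omega^+$ we have $z\leq\zeta/2$ and $\dist(\rho,I)\leq C_N\zeta$. On $\Omega$ we have $Y\leq\zeta$. Along every curve $(t,x(t))$ in $\Omega^+$ with $|\dot x|\leq10$,
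\begin{equation}\label{monotone}
-C\leq d\gamma/dt\leq-1/4 .
\end{equation}
\end{Prop}

\begin{proof}
It suffices to prove the assertions on $\Omega_T$ and $\Omega_T^+$, for $T<T_*$, under the assumption
\begin{equation}\label{boot1}
\rho\in J\quad\text{and}\quad z\leq\zeta\qquad\text{on }\Omega^+_T .
\end{equation}
Indeed, \eqref{boot1} holds for $T=0$ by \eqref{data}, and the assertions improve it strictly. Moreover $\Omega$ contains the vertical segment below each of its points, so every point of $\Omega^+_{T+h}$ is within $O(h)$ of $\Omega_T^+$. The usual continuity argument therefore applies.

\smallskip\noindent
\emph{Step 1: Geometry.} Since $|\nabla\gamma|\leq\zeta$, we have $G/2\leq\gamma\leq2G$ on the ball belonging to $P\in\Omega_T$. In particular $\gamma\geq\gamma_*/2\geq2$ on $\Omega_T^+$. By \eqref{solved},
\begin{equation}\label{gamma}
D_t\gamma=-F+\frac{\sigma^2q}{\Lambda}\big(\beta\dv v-\gamma^{-2}\omega\cdot\nabla\phi\big),\qquad F=\frac{\kappa\beta^2}{\Lambda}.
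\end{equation}
Here $3/8\leq F\leq C$ and the second term is $O(z)$, which proves \eqref{monotone}.

It follows that $\gamma\geq\gamma(P)$ on $\cC(P)$. Hence, if a translation moves $P$ to a point $P'\in\cC(P)$, it moves the ball of $P$ into the ball of $P'$. So $\Omega_T^+$ contains the cone $\cC$ of each of its points. In particular, flow lines followed backwards stay in $\Omega_T^+$ until $t=0$.

\smallskip\noindent
\emph{Step 2: The top-order estimate.} Fix $P=(t,x)\in\Omega_T$, let $t_1=\max(0,t-4G)$, and consider
\[
\cK=\{(t',x'):t_1\leq t'\leq t,\ |x'-x|\leq G+2(t-t')\}\subset\Omega_T^+ .
\]
On $\cK$ we have $G/2\leq\gamma\leq CG$ by \eqref{monotone}. Thus $\phi=\log(\rho/\gamma)$ varies by at most $C$, and \eqref{H} gives $C^{-1}\leq\sigma/\sigma_P\leq C$.

In this step we measure time and length in units of $G$, which replaces $a=1$ by $a=G$ in \eqref{sym5} and \eqref{solved}. The slices of $\cK$ are then balls of radius between $1$ and $9$, its height is at most $4$, and $|\nabla U|\leq C\zeta$, $|\partial_tU|\leq C$.

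Call a function of $U$ \emph{bounded} if it and each of its derivatives are bounded on $U(\cK)$, uniformly in $P$. A \emph{term of level $k$} is an expression $b$ or $b\,\partial_jU_l$ with $l\geq k$, where $b$ is a bounded function of $U_k,\dots,U_3$ only. We claim that \eqref{solved} has the triangular form
\begin{equation}\label{triangle}
\partial_tU_i=\sum_{k\leq i}\frac{\lambda_k}{\lambda_i}\cdot(\text{a sum of terms of level }k).
\end{equation}
For $i=1$ this is clear. For $i=2$, the terms $\beta\omega\cdot\nabla\theta$ and $\kappa(P)G\beta/\gamma$ are of level $2$. By \eqref{H}, what remains is $\sigma_P^2$ times terms of level $1$, and $\sigma_P^2\leq\lambda_1/\lambda_2$. For $i=3$, the term $\omega\cdot\nabla\omega$ is of level $3$, and $(1-\beta)\,\omega\cdot\nabla\omega$ is $G^{-2}\leq\lambda_2$ times terms of level $2$. The pressure term is $\sigma_P^2G^{-2}\leq\lambda_1$ times terms of level $1$. This proves \eqref{triangle}.

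Let $|\alpha|=N$ and $U'=(U_k,\dots,U_3)$. On a slice of $\cK$, the chain rule and Lemma \ref{Lem:calc}, applied to $Z=\nabla U'$, give
\begin{equation}\label{moser}
\big\|[\partial^\alpha,b(U')]\partial_jU'\big\|_2+\big\|\partial^\alpha b(U')-b'(U')\partial^\alpha U'\big\|_2\leq C_N\zeta\big(\|\nabla^NU'\|_2+\zeta\big),
\end{equation}
because each product which occurs has at least two factors. Let $W^\alpha=(\lambda_i\partial^\alpha U_i)_i$ and $W=(W^\alpha)_{|\alpha|=N}$. We apply $\partial^\alpha$ to \eqref{triangle} and use the symmetric form \eqref{sym5}, divided by $G^2$. The result is
\[
\hat S\,D_tW^\alpha+\hat M^j\partial_jW^\alpha=\hat S\,r^\alpha,
\]
where the symmetric matrices $\hat S$ and $\hat M^j$ have the quadratic forms
\begin{align*}
X\cdot\hat SX&=\frac{\sigma^2}{\sigma_P^2}X_1^2+\frac{2\sigma^2\beta}{\sigma_P}X_1X_2+X_2^2+\frac{q^2}{G^2}|X_3|^2,\\
X\cdot\hat M^jX&=\frac{2\sigma^2}{\sigma_P}X_1\Big(\frac{\omega_j}{\gamma^2}X_2+\frac{\beta}{G}(\Pi X_3)_j\Big).
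\end{align*}
Since $\lambda_k\|\nabla^NU'\|_2\leq\|W\|_2$, we obtain from \eqref{triangle} and \eqref{moser} that $r=(r^\alpha)$ obeys
\[
\|r\|_2\leq C\|W\|_2+C_N\zeta\big(\|W\|_2+\zeta\big).
\]
The first constant comes only from the terms $b'(U')\partial^\alpha U'$, so it does not depend on $N$.

The matrices $\hat S$ and $G\hat M^j$ are bounded, and $\hat S\geq1/C$ by \eqref{H}. For large $\gamma_*$ the characteristic speeds are thus at most $2$, and the lateral boundary of $\cK$ contributes with the good sign. If $C_N\zeta\leq1$, the energy estimate gives
\begin{equation}\label{onestep}
Y(P)\leq C\|W\|_{L^2(\text{base of }\cK)}+C_N\zeta^2,
\end{equation}
with $C$ independent of $N$.

If $t_1=0$, the norm on the base is at most $C_N\delta$ by \eqref{data}, since $U$ is a uniformly smooth function of $(\rho,u/G)$ there, up to additive constants. If $t_1>0$, we cover the base by a fixed number of balls of unscaled radius $G$, centered at points $P_i$ of the base. These points lie in $\cC(P)\subset\Omega_T$, and $2G\leq\gamma(P_i)\leq CG$ by \eqref{monotone}. The weights at $P_i$ and at $P$ are comparable, so the norm on the base is at most $C2^{-N}\max_iY(P_i)$. In both cases,
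\[
Y(P)\leq C_12^{-N}\sup_{\Omega_T}Y+C_N\delta,
\]
with $C_1$ independent of $N$. The supremum is finite because $T<T_*$. If $C_12^{-N}\leq1/2$, we conclude that $Y\leq C_N\delta\leq\zeta$ on $\Omega_T$.

By \eqref{H} we have $1/\lambda_1\leq CG^\mu$ for some $\mu\geq1$ independent of $N$. On the ball of $P$, therefore, $\|\nabla U\|_\infty\leq C\zeta$ and $\|\nabla U\|_{H^{N-1}}\leq C_N\zeta G^\mu$. We now fix $N\geq\max(30,4\mu+3)$ with $C_12^{-N}\leq1/2$. Lemma \ref{Lem:calc}(c) then gives, in the original units,
\begin{equation}\label{lossy}
|\nabla^kU|\leq C_N\,\zeta\,\gamma^{\frac12-k}\qquad\text{on }\Omega_T^+,\quad k=2,3 .
\end{equation}

\smallskip\noindent
\emph{Step 3: The transport estimates.} The loss of $\gamma^{1/2}$ in \eqref{lossy} is harmless, because the three-velocity is almost constant along flow lines. Let $b$ now denote functions of $U$ with bounded derivatives for $n\leq\max J$ and $\gamma\geq2$. By \eqref{solved},
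\[
D_tv=\gamma^{-2}\omega D_t\theta+\beta D_t\omega=\gamma^{-2}b\,\nabla U+\gamma^{-3}b .
\]
We differentiate this and \eqref{mass}, and use \eqref{lossy} and $|\nabla v|\leq C\zeta/\gamma$. For $k=1,2$ we find
\begin{align*}
|D_t\nabla^kv|&\leq C\zeta\gamma^{-1}|\nabla^kv|+C_N\zeta\gamma^{-k-\frac52},\\
|D_t\nabla\log\rho|&\leq C\zeta\gamma^{-1}|\nabla\log\rho|+C|\nabla^2v| .
\end{align*}
Fix a flow line in $\Omega_T^+$, and let $\gamma_0$ be its initial Lorentz factor. By \eqref{monotone} we may use $\gamma$ as the parameter, with $|dt|\leq4|d\gamma|$. For small $\zeta$, the integrating factor between two values $g\geq\gamma$ is at most $(g/\gamma)^{1/4}$. Initially $|\nabla^kv|\leq C\delta\gamma_0^{-k}$ and $|\nabla\rho|\leq\delta/\gamma_0$. Integrating the two inequalities in turn gives
\begin{equation}\label{chi}
\gamma|\nabla v|+\gamma^2|\nabla^2v|+\gamma|\nabla\rho|\leq C_N\chi,\qquad \chi=\delta(\gamma/\gamma_0)^{1/2}+\zeta\gamma^{-3/2}.
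\end{equation}
With $\chi_*=\delta+\zeta\gamma_*^{-3/2}$ we have $\chi\leq C\chi_*$ and
\begin{equation}\label{intchi}
\int\chi\gamma^{-1}\,dt\leq C\chi_*,
\end{equation}
whatever the value of $\gamma_0$. By \eqref{mass}, this already shows $\dist(\rho,I)\leq C_N\chi_*\leq C_N\zeta$.

It remains to bound $\nabla\gamma$. We regard $F$ in \eqref{gamma} as a function of $(\rho,\gamma)$ and introduce the time which a homogeneous flow needs to slow down to $\gamma=2$,
\[
\cT(\rho,\gamma)=\int_2^\gamma\frac{dg}{F(\rho,g)} .
\]
For $\rho\in J$, the functions $\cT_\gamma=1/F$ and $\gamma^{-1}\cT_\rho$ are bounded, and so are their first derivatives with respect to $U$. By \eqref{mass} and \eqref{gamma},
\[
D_t\cT=-1+\gamma\,b\dv v+\gamma^{-1}b\,\nabla U,
\]
with coefficients $b$ that have the same two properties. The leading term is now a constant and disappears upon differentiation. Using \eqref{lossy} and \eqref{chi}, we obtain
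\[
|D_t\nabla\cT|\leq C_N\,\chi\gamma^{-1}\big(1+|\nabla\cT|\big).
\]
Since $|\nabla\cT|\leq C\delta$ initially, \eqref{intchi} gives $|\nabla\cT|\leq C_N\chi_*$. Finally, $|\nabla\gamma|\leq C(|\nabla\cT|+\gamma|\nabla\rho|)$ and $|\nabla u|\leq|\nabla\gamma|+\gamma|\nabla v|$. Therefore
\[
z\leq C_N\big(\delta+\zeta\gamma_*^{-3/2}\big).
\]
The right side is at most $\zeta/2$ if we fix $\gamma_*$ large and then take $\delta$ small.
\end{proof}

From now on $N$ and $\gamma_*$ are fixed, and $C$ may depend on them. Constants $C_R$ may also depend on $R$. No constant depends on $\delta$ or on the data.

Let $\tau(x)=\sup\{t:(t,x)\in\Omega\}$, with $\tau(x)=0$ if the set is empty. The definition of $\Omega$ and \eqref{monotone} give
\begin{equation}\label{tau}
|\tau(x)-\tau(x')|\leq|x-x'|/10,\qquad 0\leq\tau\leq4\sup\gamma_0 .
\end{equation}
We call $s(t,x)=t-\tau(x)$ the \emph{age} of the point $(t,x)$. Points of negative age lie in $\Omega$.

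\begin{Lemma}\label{Lem:transition}
Let $R\geq1$, and let $\delta$ be small depending on $R$. At all points with $t<T_*$ and $0\leq s\leq R$,
\[
\dist(\rho,I)+\|\nabla(\rho,u)(t)\|_{H^{N-1}(B(x,1))}\leq C_R\zeta,\qquad |u|\leq Ce^{-s/C}+C_R\zeta .
\]
\end{Lemma}

\begin{proof}
Fix $x$ with $\tau(x)<T_*$ and put $P=(\tau(x),x)$. We first show that $\gamma(P)\leq\gamma_*$. If $P\notin\Omega$, then by continuity $\tau(x)=0$ and $\gamma_0(x)<\gamma_*$. If $P\in\Omega$ and $\gamma(P)>\gamma_*$, then $\gamma>\gamma_*$ on the compact set $\cC(P)$ by \eqref{monotone}. Points slightly above $P$ would then lie in $\Omega$, contrary to the definition of $\tau$.

Let $t_0=\max(0,\tau(x)-R)$ and $B=B(x,10R)$. We claim that, at time $t_0$,
\[
\gamma\leq C_R\ \text{ on }B,\qquad \|\nabla(\rho,u)\|_{H^{N-1}(B)}\leq C_R\zeta .
\]
If $t_0>0$, then $\{t_0\}\times B\subset\cC(P)\subset\Omega$, and the claim follows from Proposition \ref{Prop:ultra} and Lemma \ref{Lem:calc}. If $t_0=0$, then $\gamma_0(x)\leq\gamma_*+CR$ by \eqref{monotone}, and the claim follows from \eqref{data}.

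Let $(\bar\rho,\bar u)$ be the homogeneous solution which agrees with our solution at $(t_0,x)$. It stays in a compact set of states depending only on $R$. At time $t_0$, the difference of the two solutions has $H^N(B)$-norm at most $C_R\zeta$. Consider its $H^N$-norm on the shrinking balls $B(x,10R-(t-t_0))$. As long as this norm is small, the energy estimate for \eqref{sym4} shows that it grows at most like $e^{C_R(t-t_0)}$. For small $\delta$ it therefore stays below $C_R\zeta$ for $t\leq t_0+2R$, $t<T_*$.

In particular $|\bar u(\tau(x))|\leq\gamma_*+1$. By \eqref{hom}, $d|\bar u|/dt\leq-|\bar u|/C$ after this time. Since also $\dist(\bar\rho,I)\leq C\zeta$, the lemma follows.
\end{proof}

\section{Their Diffusive Phase and Global Existence}\label{Sec:diff}

For large age we use the unknowns $V=(\rho,m)$, where $m=\rho v$. In this section $\sigma$ and $\kappa$ are evaluated at $n=\rho$, and $d=\sigma^2/\kappa$. We solve the equations for the time derivatives and expand at $m=0$. Since they are invariant under $(x,m)\mapsto(-x,-m)$, this gives
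\begin{equation}\label{slow}
\begin{gathered}
\partial_t\rho+\dv m=0,\qquad \partial_tm+\sigma^2\nabla\rho+\kappa m=\cN,\\
\cN=b_1\,m\,\nabla m+b_2\,m\,m\,\nabla\rho+b_3\,m\,m\,m,
\end{gathered}
\end{equation}
where the $b_i$ are smooth tensor-valued functions of $V$. By \eqref{sym4}, the system \eqref{slow} has a smooth symmetrizer $S(V)$ with $S(\rho,0)=\operatorname{diag}(\sigma^2,\mathrm{id})$.

\begin{Prop}\label{Prop:diff}
If $R$ is large and $\delta$ is small, then $\rho\in J$ and $|m|+|\nabla V|\leq Cs^{-1/2}$ at all points with $t<T_*$ and $s\geq R$.
\end{Prop}

\begin{proof}
Let $k=N-1$. We assume that, at all points with $t\leq T<T_*$ and $s\geq R/10$,
\begin{equation}\label{boot2}
\rho\in J,\qquad |m|+|\nabla V|\leq s^{-2/5},\qquad \|\nabla^kV(t)\|_{H^1(B(x,1))}\leq1 .
\end{equation}
For $R/10\leq s\leq R$, Lemma \ref{Lem:transition} gives \eqref{boot2} with a strict margin if $R$ is large and then $\delta$ is small. By continuity in $T$, it suffices to obtain a strict margin for $s\geq R$ as well, together with the asserted bound.

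\smallskip\noindent
\emph{Step 1: Higher derivatives.} Fix a point $(t,x)$ of age $s\geq R/5$, and consider the truncated cone
\[
\{(t',x'):t-s/c_1\leq t'\leq t,\ |x'-x|\leq s+c_1(t-t')\},
\]
where the constant $c_1\geq10$ is fixed below. By \eqref{tau}, all ages in it lie in $[s/2,2s]$, so \eqref{boot2} applies.

Let $r=s^{2/5}$ and $\lambda=1/r$. In this step we measure length in units of $r$, time in units of $r^2$, and $m$ in units of $\lambda$. Then $V=(\rho,\lambda m)$, the vector $Z=(\nabla\rho,m)$ is bounded by $C$, and $|\nabla V|+\lambda|\partial_tV|\leq C$. The equations become
\[
\partial_t\rho+\dv m=0,\qquad \lambda^2\partial_tm+\sigma^2\nabla\rho+\kappa m=\lambda^2\cN,
\]
with $\cN$ as in \eqref{slow}. On a slice $B$ of the cone we define
\[
L=\|Z\|_{H^{k-1}},\qquad \cD=\|\nabla^kZ\|_2^2+\lambda^2\|\nabla^{k+1}m\|_2^2 .
\]

Let $|\alpha|=k$, $\dot\rho=\partial^\alpha\rho$ and $\dot m=\partial^\alpha m$. Then
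\begin{equation}\label{levelk}
\partial_t\dot\rho+\dv\dot m=0,\qquad \lambda^2\partial_t\dot m+\sigma^2\nabla\dot\rho+\kappa\dot m=h,
\end{equation}
where $\|h\|_2\leq C(L+\lambda\cD^{1/2})$. Indeed, the commutators with $\sigma^2$ and $\kappa$ consist of products of derivatives of $Z$ of total order at most $k-1$, and $\|\partial^\alpha\cN\|_2\leq C(\|Z\|_{H^k}+\|m\|_{H^{k+1}})$, both by Lemma \ref{Lem:calc}. Put
\[
E_0=\tfrac12\big(\sigma^2\dot\rho^2+\lambda^2|\dot m|^2\big),\qquad E_1=\lambda^2\dot m\cdot\nabla\dot\rho .
\]
Using \eqref{levelk} and $\partial_t\sigma^2=-\dv((\sigma^2)'m)+O(1)$, we compute
\begin{align*}
&\partial_tE_0+\dv\big(\sigma^2\dot\rho\,\dot m+\tfrac12(\sigma^2)'\dot\rho^2m\big)+\kappa|\dot m|^2
=\dot m\cdot h+O\big(|\dot\rho|(|\dot\rho|+|\dot m|+|\nabla\dot\rho|)\big),\\
&\partial_tE_1+\dv\big(\lambda^2\dot m\dv\dot m\big)+\sigma^2|\nabla\dot\rho|^2
=\nabla\dot\rho\cdot h-\kappa\,\dot m\cdot\nabla\dot\rho+\lambda^2|\dv\dot m|^2 .
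\end{align*}

At order $k+1$ we use the symmetrizer. The system has the form
\[
\lambda\partial_tV+A^j(V)\partial_jV=(0,-\kappa m+\lambda^2b_3\,m\,m\,m).
\]
For $|\alpha'|=k+1$, the vector $X=\partial^{\alpha'}V$ therefore satisfies
\[
\lambda\partial_tX+A^j\partial_jX=(0,-\kappa\,\partial^{\alpha'}m)+h',
\]
and Lemma \ref{Lem:calc} gives $\|X\|_2+\|h'\|_2\leq C(L+\cD^{1/2})$. Let $E_2=\frac12\lambda^2X\cdot SX$. Since $S=\operatorname{diag}(\sigma^2,\mathrm{id})+O(\lambda)$,
\[
\partial_tE_2+\partial_j\big(\tfrac12\lambda X\cdot SA^jX\big)+\kappa\lambda^2|\partial^{\alpha'}m|^2=O\big(\lambda|X|(|X|+|h'|)\big).
\]

Now let $E=\sum_\alpha(E_0+\eta E_1)+\sum_{\alpha'}E_2$ and $\cE=\int_BE$. For a small fixed $\eta>0$, the density $E$ is comparable to $|\nabla^kV|^2+\lambda^2|\nabla^{k+1}V|^2$, and the last two terms in the identity for $E_1$ are absorbed by the dissipation. The total flux is bounded by $C\lambda^{-1}E$. The slices shrink with speed $c_1\lambda^{-1}$, so the boundary terms have the good sign once $c_1$ is fixed large enough. Hence
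\[
\frac{d\cE}{dt}+\frac{\cD}{C}\leq C\big(L+\lambda\cD^{1/2}\big)\big(L+\cD^{1/2}\big).
\]
We also have $\cE\leq C(L^2+\lambda^2\cD)$. By Lemma \ref{Lem:calc}(b), $L^2\leq\vartheta\cD+C_\vartheta|B|$ for every $\vartheta>0$. For large $R$, so that $\lambda$ is small, we arrive at
\[
\frac{d\cE}{dt}+\cE\leq C|B|\leq C(s/r)^3 .
\]
On the base of the cone, the last bound in \eqref{boot2} gives $\cE\leq Cr^{2k-3}s^3$. The rescaled height of the cone is $s^{1/5}/c_1$. Thus $\cE\leq C(s/r)^3$ on the top slice.

In the original units this says that
\[
\|\nabla^kV(t)\|_{H^1(B(x,s))}\leq Cr^{-k}s^{3/2},
\]
which improves the last bound in \eqref{boot2}. Applying Lemma \ref{Lem:calc}(c) to $\nabla V$ in the rescaled units, and using $k\geq29$, we also get
\begin{equation}\label{higher}
|\nabla^jV|\leq Cr^{-j}(s/r)^{\frac{3(j-1)}{2k-5}}\leq Cs^{-3j/8},\qquad j=1,2,3,\quad s\geq R/5 .
\end{equation}

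\smallskip\noindent
\emph{Step 2: Darcy's law.} We return to the original units and set $y=m+d\,\nabla\rho$. By \eqref{slow},
\begin{equation}\label{darcy}
\partial_t\rho-\dv(d\,\nabla\rho)=-\dv y,\qquad \partial_ty+\kappa y=g:=\cN-\nabla(d\dv m).
\end{equation}
Fix a point of age $s\geq R/4$ and put $\mu=s^{-3/8}$. On the vertical segment of length $s/10$ below it, \eqref{boot2} and \eqref{higher} give
\[
|y|+|\nabla y|\leq C,\qquad |g|\leq C\mu^2,\qquad |\nabla g|\leq C\big(\mu^3+|\nabla m|^2\big)\leq C\mu^2 .
\]
We integrate the equation for $y$ and the equation $\partial_t\nabla y+\kappa\nabla y=\nabla g-y\otimes\nabla\kappa$ along the segment, using $\kappa\geq1/2$. This gives $|y|+|\nabla y|\leq C\mu^2$ on its upper half. There we then have $|\nabla m|\leq C\mu^2$, and hence $|\nabla g|+|y||\nabla\kappa|\leq C\mu^3$. A second integration over the upper half yields
\begin{equation}\label{defect}
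|y|+|\nabla m|\leq Cs^{-3/4},\qquad |\nabla y|\leq Cs^{-9/8},\qquad s\geq R/4 .
\end{equation}

\smallskip\noindent
\emph{Step 3: The gradient.} Let $(t,x)$ have age $s\geq R$. On the cylinder $(t-s/4,t]\times B(x,\sqrt s/2)$ all ages are at least $s/2$. By \eqref{defect}, the right side of the first equation in \eqref{darcy} is at most $1/s$ there if $R$ is large. Lemma \ref{Lem:parabolic}, rescaled, gives $|\nabla\rho|\leq Cs^{-1/2}$. Together with \eqref{defect}, this proves
\[
|m|+|\nabla V|\leq Cs^{-1/2}.
\]
For large $R$ it improves the second bound in \eqref{boot2}.

\smallskip\noindent
\emph{Step 4: The range of the density.} Mollifying $\tau$ at a large fixed scale gives a smooth $\tilde\tau$ with $|\tilde\tau-\tau|\leq C$ and $|\Delta\tilde\tau|\max_Jd\leq1/2$. Let $\tilde s=t-\tilde\tau(x)$, and consider the region $\{\tilde s\geq R/2,\ t\leq T\}$. For large $R$, it contains all points with $s\geq R$ and $t\leq T$, and its lower boundary has ages in $[R/4,R]$.

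Let $\Phi$ be a primitive of $d$. By \eqref{darcy} and \eqref{defect},
\[
|(\partial_t-d\Delta)\Phi(\rho)|\leq C\tilde s^{-9/8}
\]
in this region. The function $\psi=(R/2)^{-1/8}-\tilde s^{-1/8}$ is non-negative there. It is concave in $\tilde s$, so
\[
(\partial_t-d\Delta)\psi\geq\tfrac18\tilde s^{-9/8}(1+d\Delta\tilde\tau)\geq\tfrac1{16}\tilde s^{-9/8}.
\]
We apply the maximum principle to the bounded functions $\pm\Phi(\rho)-16C\psi$, and use Lemma \ref{Lem:transition} on the lower boundary. The result is
\[
\dist(\rho,I)\leq CR^{-1/8}+C_R\zeta .
\]
This improves the first bound in \eqref{boot2} if we fix $R$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:global}]
Proposition \ref{Prop:ultra}, Lemma \ref{Lem:transition} and Proposition \ref{Prop:diff} cover the points with $s<0$, $0\leq s\leq R$ and $s\geq R$, respectively. They show that
\[
\rho\in J,\qquad \gamma\leq\sup\gamma_0+C,\qquad z\leq C\qquad\text{on }[0,T_*)\times\R^3 .
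\]
So $(n,u)$ stays in a compact subset of $(0,n_{\max})\times\R^3$ and has bounded gradient. Hence $T_*=\infty$. By \eqref{tau}, we have $s\geq t/2\geq R$ whenever $t\geq8\sup\gamma_0+2R$, and Proposition \ref{Prop:diff} gives the decay estimate. Rescaling restores $a$.
\end{proof}

\section{The Problem of Weak Damping}\label{Sec:weak}

We now prove Theorem \ref{Thm:break}. As in the breakdown arguments of \cite{STW,GTZ,PanSmoller}, we use that a $C^1$ solution cannot disturb a uniform state faster than sound.

\begin{Lemma}\label{Lem:unique}
Let $(\bar\phi,\bar u)$ be a homogeneous solution. Let $O(t)$ be a smoothly moving ball, exterior of a ball, or half-space. Assume that the outward normal velocity of $\partial O(t)$ is nowhere larger than the smallest characteristic speed of $(\bar\phi,\bar u)$ in the outward normal direction. Then a $C^1$ solution which equals $(\bar\phi,\bar u)$ on $O(0)$ at time $0$ equals it on $O(t)$ at time $t$.
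\end{Lemma}

\begin{proof}
Intersect the region swept out by $O$ with a backward light cone. On this bounded set, the difference $X$ of the two solutions satisfies
\[
\bar S\,\partial_tX+(\bar v^j\bar S+\bar M^j)\partial_jX=O(|X|),
\]
where the coefficients are those of \eqref{sym4} at the homogeneous solution. By assumption, all lateral boundary terms in the energy identity for $X\cdot\bar SX$ have the good sign. Gronwall's inequality gives $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:break}]
Suppose that a global $C^1$ solution exists. In this proof $C$ depends on the profile and the pressure law. By \eqref{hom} and \eqref{H}, the homogeneous solutions below satisfy
\begin{equation}\label{rates}
a\beta/2\leq-dq/dt\leq Ca .
\end{equation}

(i) Let $q_L(t)$ and $q_R(t)$ belong to the homogeneous solutions with data $(\rho_*,2\Gamma e_1)$ and $(\rho_*,\Gamma e_1)$. Then $q_R(t)=q_L(t+t_0)$, where $t_0\geq\Gamma/(Ca)$ by \eqref{rates}. Let $t_1\geq t_0$ be the time at which $q_L=1$. Define
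\[
x_-(t)=\int_0^tc_-^L\,dt',\qquad x_+(t)=1+\int_0^tc_+^R\,dt',
\]
where the superscripts indicate the solution at which $c_\pm$ is evaluated. By Lemma \ref{Lem:unique}, our solution equals the left state for $x_1<x_-(t)$ and the right state for $x_1>x_+(t)$.

We have
\[
1-c_\mp=\frac{(1-\beta)(1\pm\sigma)}{1\mp\beta\sigma}>0 .
\]
On $[0,t_1]$, \eqref{rates} gives $-dq_L/dt\geq a/3$. Therefore
\[
\int_0^{t_1}(1-c_-^L)\,dt\leq\frac Ca\int_1^\infty\frac{dq}{1+q^2}\leq\frac Ca .
\]
On $[t_1-t_0,t_1]$ we have $q_R\leq1$, and hence $1-c_+^R\geq1/C$. It follows that
\[
x_-(t_1)-x_+(t_1)\geq-1-\frac Ca+\frac{\Gamma}{Ca}.
\]
This is positive if $\Gamma$ is large and $a/\Gamma$ is small. The two regions then overlap at time $t_1$, although $q_L(t_1)\neq q_R(t_1)$. This is a contradiction.

(ii) Let the profile equal $(\rho_\infty,0)$ for $|x|\geq R_1$, and $(\rho_1,w_1)$ with $w_1\neq0$ on a ball $B(x_*,r_1)$. Put $\sigma_\infty=\sigma(\rho_\infty)$ and $T=(2R_1+1)/(1-\sigma_\infty)$. By Lemma \ref{Lem:unique}, $u=0$ for $|x|>R_1+\sigma_\infty t$.

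Let $\bar v$ be the velocity of the homogeneous solution with data $(\rho_1,\Gamma w_1)$. If $a/\Gamma$ is small, \eqref{rates} shows that this solution has $q\geq\Gamma|w_1|/2$ on $[0,T]$. By \eqref{speeds} and Lemma \ref{Lem:unique}, our solution agrees with it on the ball with center $x_*+\int_0^t\bar v\,dt'$ and radius $r_1-Ct/\Gamma$. For large $\Gamma$ this radius is still positive at time $T$. The distance of the center from the origin is then at least
\[
T(1-C\Gamma^{-2})-R_1>R_1+\sigma_\infty T .
\]
At this center we would have both $u=0$ and $u\neq0$, which is again a contradiction.
\end{proof}

Case (i) is a purely relativistic effect. Take $\rho_0$ constant and $w=f(x_1)e_1$ with $1\leq f\leq2$. Then the initial three-velocity differs from a constant by $O(\Gamma^{-2})$ in every $C^k$-norm. The classical equations \eqref{classical} are invariant under adding $e^{-at}v_*$ to the velocity and shifting $x$ accordingly, so for them such data are a small perturbation of a state of rest. For \eqref{model}, the solution breaks down even for $a=1$ if $\Gamma$ is large, because the front of the fluid stops long before the rear does.

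\section{Conclusion}

The local solutions of the relativistic damped Euler equations of \cite{Reintjes} are global and come to rest under condition \eqref{data}, which puts no bound on the Lorentz factor. For data of a fixed shape, a damping coefficient proportional to the Lorentz factor is always sufficient, and for the profiles of Theorem \ref{Thm:break} it is also necessary. We have not tried to optimize the number of derivatives $N$. We also do not determine the best constant in the threshold, or whether the breakdown below it is a shock.

\appendix

\section{Some Basic Estimates}

The following are the standard Moser, interpolation and Gagliardo--Nirenberg inequalities, cf.\ \cite{Majda}. They carry over from $\R^3$ to balls of radius at least one by extension, with constants independent of the ball.

\begin{Lemma}\label{Lem:calc}
Let $B\subset\R^3$ be a ball of radius at least $1$, let $j\geq1$ and let $Z\in H^j(B)\cap L^\infty(B)$ be vector-valued. Then:
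\begin{itemize}
\item[(a)] $\big\||\partial^{\alpha_1}Z|\cdots|\partial^{\alpha_l}Z|\big\|_2\leq C\|Z\|_\infty^{l-1}\|Z\|_{H^j}$ if $|\alpha_1|+\dots+|\alpha_l|\leq j$.
\item[(b)] $\|Z\|_{H^{j-1}}\leq\vartheta\|\nabla^jZ\|_2+C_\vartheta\|Z\|_2$ for every $\vartheta>0$.
\item[(c)] $\|\nabla^iZ\|_\infty\leq C\|Z\|_\infty^{1-\vartheta}\|Z\|_{H^j}^{\vartheta}$ if $0\leq i<j-\frac32$ and $\vartheta=i/(j-\frac32)$.
\end{itemize}
\end{Lemma}

We also use the interior gradient estimate for nonlinear diffusion.

\begin{Lemma}\label{Lem:parabolic}
Let $d$ be smooth and positive on a compact interval $J$. Let $\rho$ be a smooth function on $(-1,0]\times B(0,1)$ with values in $J$, and assume $|\partial_t\rho-\dv(d(\rho)\nabla\rho)|\leq1$. Then $|\nabla\rho(0,0)|\leq C$, with $C$ depending only on $d$ and $J$.
\end{Lemma}

\begin{proof}
The De Giorgi--Nash theorem \cite[Ch.~III]{LSU} bounds a H\"older norm of $\rho$ on a smaller cylinder. Let $\Phi'=d$. Then $|(\partial_t-d(\rho)\Delta)\Phi(\rho)|\leq C$, and the coefficient $d(\rho)$ has a controlled modulus of continuity. The interior $W^{2,1}_p$ estimate \cite[Ch.~VII]{Lieberman} applies for every finite $p$. For $p>5$, the embedding theorem \cite[Ch.~II]{LSU} bounds $\nabla\Phi(\rho)$.
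\end{proof}

\end{document}
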